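\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title[The Gutt--Kang theorem without index jumps]
{The constant term of the Morse series:\\
the Gutt--Kang theorem without index jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutt and Kang proved that a nondegenerate starshaped hypersurface in
$\R^{2n}$ whose periodic Reeb orbits all have Conley--Zehnder index at
least $n-1$ carries at least $n$ simple periodic orbits. Their proof and
the later ones rest on the common index jump theorem. We give a one-page
proof that uses neither that theorem nor any simultaneous approximation.
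We expand the Morse series of each simple orbit at $t=1$, and compare
constant terms in the Morse inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^{2n}$ be a smooth compact starshaped hypersurface,
with the contact form $\frac12\sum(x_j\,dy_j-y_j\,dx_j)|_\Sigma$.
An \emph{orbit} is an unparametrized periodic Reeb orbit, possibly
iterated. We write $\gamma^k$ for the $k$-th iterate of $\gamma$, and
$\mu$ for the Conley--Zehnder index. The hypersurface is
\emph{nondegenerate} if no orbit has $1$ as an eigenvalue of its
linearized return map. We take $n\ge2$, since for $n=1$ the curve
$\Sigma$ is itself an orbit.

\begin{theorem}\label{main}
Let $\Sigma\subset\R^{2n}$ be a nondegenerate starshaped hypersurface on
which every orbit has index at least $n-1$. Then $\Sigma$ carries at
least $n$ simple orbits. If it carries exactly $n$, then $\mu$ is a
bijection from the set of all orbits onto $\{n+1,n+3,n+5,\dots\}$.
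\end{theorem}

The lower bound is the main theorem of Gutt and Kang
\cite[Theorem~1.4]{GK}. It is attained by irrational ellipsoids. The
equality case is treated in \cite{GK} for dynamically convex $\Sigma$
(all indices at least $n+1$), and in \cite{FZ} in general.

\subsection*{Previous results and proofs}
Long and Zhu \cite{LZ} proved the bound for nondegenerate strictly convex
hypersurfaces. For this they introduced the \emph{common index jump
theorem}. It uses simultaneous Diophantine approximation to find a large
degree near which the index sequences of all the simple orbits are
synchronized. Gutt and Kang apply it once to find $n-2$ orbits, and get
another from the low degrees. They obtain the last one from a
strengthened jump theorem and a case analysis. Ginzburg and G\"urel
\cite{GG} recast the method as index recurrence.

The hypothesis on the indices has since been weakened in several ways.
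\begin{itemize}
\item Duan, Liu, Long and Wang \cite{DLLW,DLLW2} need only nonzero mean
indices and no good orbit of index $0$ ($n$ even) or of index $0,\pm1$
($n$ odd). They combine an enhanced jump theorem with the resonance
identity and the Morse inequalities. Ginzburg, G\"urel and Macarini
\cite{GGM} extend the argument to prequantization bundles.
\item Abreu and Macarini \cite{AM} need only nonzero mean indices and no
good orbit of index $\pm g$ for a single $g\equiv n\pmod 2$. They also
use index recurrence and resonance.
\item Fan and Zhao \cite{FZ} need only that the mean indices be
positive, and at least $1$ for the simple orbits with
$\mu\equiv n\pmod2$. Theirs is the most economical earlier route to
Theorem~\ref{main} that I know. It has five steps: a common index jump,
a reflection formula for the Morse numbers around the jump, a comparison
of two alternating sums with their boundary terms, a minimum argument
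for the Morse remainder, and a density count.
\end{itemize}
In another direction, \c Cineli, Ginzburg and G\"urel \cite{CGG} remove
nondegeneracy in the dynamically convex case, again using index
recurrence.

\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{proof}. To my
knowledge it is the first proof of the Gutt--Kang theorem that does not
pass through a common index jump. The iterates of different simple
orbits are never synchronized, and no special degrees or iterates are
chosen. Each simple orbit contributes one explicit number to a single
inequality, \eqref{count} below. The resonance identity is not an input,
and the criterion of Fan and Zhao follows with no extra work.

The idea is as follows. As $s\to0^+$, a simple orbit of mean index
$\Delta>0$ satisfies
\[
 \sum_{k\ge1}e^{-s\mu(\gamma^k)}=\frac1{\Delta s}-\frac12+o(1),
 \qquad\text{whereas}\qquad
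 \sum_{j=n+1,\,n+3,\,\dots}e^{-sj}=\frac1{2s}-\frac n2+o(1).
\]
The second sum is the Poincar\'e series of the homology that the orbits
must generate. It takes $n$ terms $-\frac12$ to produce $-\frac n2$, and
the Morse inequalities control the effect of cancellations.

Comparing only the poles gives the classical resonance identity
\cite{Vi,GKe,LLW}; we keep one more term. The same device is familiar
for partitions of the integers into arithmetic progressions, where the
pole gives the sum of the densities and the next term involves the
number of progressions; compare \cite{Fr}.

\section{Three standard facts}

Facts (A) and (B) are the common background of \cite{GK} and of the
later proofs. The first concerns a single path of symplectic matrices,
and the second does not distinguish simple orbits from iterated ones.
We write $\{x\}=x-\lfloor x\rfloor$.

\medskip\noindent
\textbf{(A) The iteration formula} \cite[Section~8.3]{Lo}.
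\emph{For each simple orbit $\gamma$ on a nondegenerate $\Sigma$ there
are integers $p$ and $q$, with $0\le q\le n-1$, and irrational numbers
$\theta_1,\dots,\theta_q\in(0,1)$, such that}
\[
 \mu(\gamma^k)=kp+\sum_{i=1}^q\bigl(2\lfloor k\theta_i\rfloor+1\bigr)
 \qquad(k\ge1).
\]

In terms of the \emph{mean index}
$\Delta=\Delta_\gamma=p+2\sum\theta_i$, this reads
\begin{equation}\label{iter}
 \mu(\gamma^k)=k\Delta+\eps_k,\qquad
 \eps_k=\sum_{i=1}^q\bigl(1-2\{k\theta_i\}\bigr),\qquad |\eps_k|<n-1.
\end{equation}
The iterate $\gamma^k$ is \emph{good} if
$\mu(\gamma^k)\equiv\mu(\gamma)\pmod2$. We call $\gamma$ \emph{even} or
\emph{odd} according to the parity of $p$. All iterates of an even orbit
are good. For an odd orbit, $\gamma^k$ is good exactly when $k$ is odd.

\medskip\noindent
\textbf{(B) The orbit complex} (\cite{BO}, \cite{GG},
\cite[Section~3]{GGM}).
\emph{The good orbits of a nondegenerate $\Sigma$, graded by $\mu$, form
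a basis of a chain complex over $\Q$ whose Betti numbers are $b_j=1$ for
$j=n+1,n+3,\dots$ and $b_j=0$ otherwise.}

\smallskip
The homology is the positive $S^1$-equivariant symplectic homology. Let
$c_j$ be the number of good orbits of index $j$, and let $u_j$ be the
rank of the differential from degree $j+1$ to degree $j$. All that we
use is the Morse relation
\begin{equation}\label{morse}
 c_j=b_j+u_j+u_{j-1},\qquad u_j\ge0.
\end{equation}
In the situation of Section~\ref{proof}, this relation also follows from
Viterbo's equivariant Morse theory \cite{Vi,LLW}; see
\cite[Section~2.3]{FZ}.

\medskip\noindent
\textbf{(C) The mean of the fractional parts} \cite{We}.
\emph{If $\theta$ is irrational, then
$\frac1K\sum_{k=1}^K\{k\theta\}\to\frac12$ as $K\to\infty$.}

\smallskip
This is the textbook equidistribution theorem for one irrational number.

\section{Proof of Theorem \ref{main}}\label{proof}

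All asymptotics in $s$ are for $s\to0^+$.

\begin{lemma}\label{one}
For a simple orbit $\gamma$ of mean index $\Delta>0$,
\[
 \sum_{\gamma^k\ \mathrm{good}}e^{-s\mu(\gamma^k)}=
 \begin{cases}
 \dfrac1{\Delta s}-\dfrac12+o(1)&\text{if $\gamma$ is even},\\[2ex]
 \dfrac1{2\Delta s}+o(1)&\text{if $\gamma$ is odd}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Put $z=e^{-s\Delta}$, so that $1-z\sim s\Delta$. By \eqref{iter} we have
$e^{-s\mu(\gamma^k)}=z^k\bigl(1-s\eps_k+O(s^2)\bigr)$, uniformly in $k$.
Hence
\[
 \sum_{k\ge1}e^{-s\mu(\gamma^k)}
 =\frac1{e^{s\Delta}-1}-s\sum_{k\ge1}\eps_kz^k+O(s).
\]
The first term on the right is $\frac1{\Delta s}-\frac12+O(s)$. By (C),
the partial sums $S_k=\eps_1+\dots+\eps_k$ are $o(k)$, so summation by
parts gives
\[
 s\sum_{k\ge1}\eps_kz^k=s(1-z)\sum_{k\ge1}S_kz^k
 =s(1-z)\cdot o\bigl((1-z)^{-2}\bigr)=o(1).
\]
This proves the even case. In the odd case we must subtract the sum over
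even $k$. That is the same series with $2\Delta,2\theta_i$ in place of
$\Delta,\theta_i$, so it equals $\frac1{2\Delta s}-\frac12+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that there are finitely many simple orbits. Let $P_+$ be
the set of those with $\mu\equiv n+1\pmod 2$, and $P_-$ the set of those
with $\mu\equiv n\pmod2$. By hypothesis $\mu\ge n-1$ on $P_+$, and by
parity $\mu\ge n$ on $P_-$. So \eqref{iter} with $k=1$ gives
\begin{equation}\label{mean}
 \Delta>0\ \text{ on }P_+,\qquad \Delta>1\ \text{ on }P_-.
\end{equation}

Split the Morse series by the parity of the degree:
\[
 M_+(s)=\sum_{j\equiv n+1}c_je^{-sj},\qquad
 M_-(s)=\sum_{j\equiv n}c_je^{-sj}.
\]
Thus $M_\pm$ counts the good iterates of the orbits in $P_\pm$. Let
$E_\pm$ be the number of even orbits in $P_\pm$. By Lemma~\ref{one},
\[
 M_\pm(s)=\frac{\rho_\pm}s-\frac{E_\pm}2+o(1),
 \qquad\text{where}\quad
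 \rho_\pm=\sum_{\gamma\in P_\pm\text{ even}}\frac1{\Delta_\gamma}
         +\sum_{\gamma\in P_\pm\text{ odd}}\frac1{2\Delta_\gamma}.
\]
The Poincar\'e series is
\[
 B(s)=\sum_jb_je^{-sj}=\frac{e^{-ns}}{2\sinh s}
     =\frac1{2s}-\frac n2+o(1).
\]

Substitute \eqref{morse} into $M_+-B$ and into $M_-$. The $b_j$ drop
out, and each $u_j$ occurs exactly once in each of the two series, with
weight $e^{-sj}$ in one and $e^{-s(j+1)}$ in the other. Since
$u_j\ge0$, it follows that
\begin{equation}\label{squeeze}
 e^{-s}M_-(s)\ \le\ M_+(s)-B(s)\ \le\ e^{s}M_-(s).
\end{equation}
Multiplying by $s$ and letting $s\to0$, we get $\rho_+-\frac12=\rho_-$.
So the poles in the right-hand inequality cancel, and its constant terms
give $\frac12(n-E_+)\le\rho_--\frac12E_-$. That is,
\begin{equation}\label{count}
 n\ \le\ \sum_{\gamma\in P_+\text{ even}}1
 \ +\sum_{\gamma\in P_-\text{ even}}\Bigl(\frac2{\Delta_\gamma}-1\Bigr)
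 \ +\sum_{\gamma\in P_-\text{ odd}}\frac1{\Delta_\gamma}.
\end{equation}
By \eqref{mean}, each simple orbit contributes at most $1$ to the
right-hand side. Hence there are at least $n$ simple orbits.

If there are exactly $n$, each contributes exactly $1$, so by
\eqref{mean} each is even and lies in $P_+$. Then all orbits are good
and $M_-=0$. By \eqref{morse}, all $u_j$ vanish and $c_j=b_j$ for every
$j$. This is the second assertion.
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{The mean index criterion}
The hypothesis $\mu\ge n-1$ entered only through \eqref{mean}.
Inequality \eqref{count} holds whenever there are finitely many simple
orbits, all with $\Delta>0$. It yields $n$ simple orbits as soon as
$\Delta\ge1$ on $P_-$. So the same page proves the criterion of Fan and
Zhao \cite[Theorem~1.1]{FZ}. Their density count, which follows a common
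index jump, leads to an estimate equivalent to \eqref{count}.

\subsection*{Even orbits}
If there are finitely many simple orbits, all with $\Delta>0$, and $P_-$
is empty, then \eqref{squeeze} gives $M_+=B$ and hence $E_+=n$. This
recovers, for finitely many simple orbits, the count of even orbits of a
perfect contact form in \cite[Corollary~1.3]{GK}.

For dynamically convex $\Sigma$, Gutt and Kang also show that $n$ of the
simple orbits are even \cite[Theorems~1.1 and~3.1]{GK}; their proof
takes $P_+$ to be finite. This side statement does not follow from
\eqref{count} in general. For completeness we prove it under the same
assumption. The argument is that of Long and Zhu in condensed form, and
is not claimed as new.

\begin{proposition}
If $\Sigma$ is nondegenerate, $P_+$ is finite, and $\mu\ge n+1$ on
$P_+$, then $P_+$ contains at least $n$ even orbits.
\end{proposition}

\begin{proof}
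For $\gamma\in P_+$ we have $p=\mu(\gamma)-q\ge2$, so $\Delta>0$ and
$\mu(\gamma^k)$ increases with $k$. By Dirichlet's approximation theorem
there is a sequence of integers $N\to\infty$ along which the numbers
$N/\Delta$ and $N\theta_i/\Delta$, for all $\gamma\in P_+$, tend to $0$
modulo $1$. Let $m=m(\gamma,N)$ be twice the integer nearest to
$N/\Delta$. Then $m\Delta-2N\to0$, and $m\theta_i\to0$ modulo $1$.

The function $1-2\{x\}$ is odd and continuous on $\R\setminus\Z$. So by
\eqref{iter} the integers $\mu(\gamma^{m\pm1})-2N\mp\mu(\gamma)$ tend to
$0$, and hence vanish for large $N$ in the sequence. By monotonicity,
$\gamma^m$ is then the only iterate of $\gamma$ whose index can lie in
$[2N-n+1,\,2N+n-1]$. This interval contains $n$ degrees with $b_j=1$. By
(B), each of them is the index of a good iterate of an orbit in $P_+$.
So $\gamma^m$ is good for at least $n$ orbits $\gamma\in P_+$. These
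orbits are even, because $m$ is even.
\end{proof}

\end{document}
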